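\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\TC}{\mathrm{TC}}

\begin{document}
\title{Density of Frobenius trivial vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an ordinary non-hyperelliptic curve in odd characteristic the stable bundles that are trivialized by a power of Frobenius are dense in the moduli space of semistable bundles of degree $0$, in every rank. Thus the local fundamental group scheme sees the whole moduli space. As an application, the bundles that remain stable on \emph{all} separable covers are dense, even over $\overline{\mathbb{F}}_p$.
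\end{abstract}

\maketitle

\subsection*{Keywords} Stability $\cdot$ Frobenius $\cdot$ Fundamental group scheme $\cdot$ Moduli of vector bundles $\cdot$ Raynaud's theta divisor
\subsection*{Mathematics Subject Classification} 14H60 14D20 14H30 14G17

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $F$ be its Frobenius. If $C$ is ordinary, then its Jacobian contains two dense sets of torsion points: those of order prime to $p$ and those of $p$-power order. Both have analogues in the moduli space $M^{ss,r,0}_C$ of semistable bundles of rank $r$ and degree $0$. The first become the \'etale trivializable bundles, which correspond to representations of the \'etale fundamental group, see \cite{ls}. The second become the \emph{$F$-trivial} bundles, i.e., the bundles $E$ such that $F^{n*}E$ is trivial for some $n$. They correspond to representations of the local quotient of Nori's fundamental group scheme, see \cite{ms02,ms08}.

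Ducrohet and Mehta proved that the \'etale trivializable bundles are dense, see \cite{dm}. Wei\ss mann showed that covers of degree divisible by $p$ are responsible for this: a general bundle stays stable on every Galois cover of degree prime to $p$, see \cite{w}. His dimension estimates also show that over an uncountable field a very general bundle stays stable on all covers. Over $\overline{\mathbb{F}}_p$ this argument gives nothing, as it removes countably many closed subsets with dense union.

The main goal of this paper is to prove that the $F$-trivial bundles are dense as well. A stable $F$-trivial bundle stays stable on every cover, so this also settles the question over $\overline{\mathbb{F}}_p$ for the curves that we consider.

We deduce the density from a rigidity statement, which needs two definitions. Call a semistable bundle $E$ of degree $0$ \emph{ordinary} if $F^*E$ is semistable and $F^*:H^i(\End E)\to H^i(\End F^*E)$ is bijective for $i=0,1$. Call a closed subset $Z$ of the stack of semistable bundles of rank $r$ and degree $0$ \emph{Frobenius invariant} if for every ordinary $E$ we have $E\in Z$ iff $F^*E\in Z$.

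\begin{thmx}[Theorem \ref{thm-rigid}]
Let $p>2$, let $C$ be ordinary and not hyperelliptic, and let $r\geq 2$. Let $Z$ be Frobenius invariant. Assume that some irreducible component of $Z$ contains a stable bundle as well as all semistable bundles $W\oplus L$ with $L$ a line bundle. Then $Z$ is the whole stack.
\end{thmx}

Our main result follows by applying this to the closure of the $F$-trivial bundles.

\begin{thmx}[Theorem \ref{thm-dense}]
Let $p>2$ and let $C$ be ordinary and not hyperelliptic. Then for every $r\geq 1$ the stable $F$-trivial bundles of rank $r$ are Zariski dense in $M^{ss,r,0}_C$.
\end{thmx}

The same holds with trivial determinant, see Corollary \ref{cor-det}. There is no condition relating $p$, $g$, and $r$, and none on the algebraically closed field $k$.

\begin{corx}
Under the same assumptions the bundles that remain stable on all finite separable covers of $C$ are dense in $M^{ss,r,0}_C$. This holds in particular for $k=\overline{\mathbb{F}}_p$.
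\end{corx}

Some assumption on the $p$-rank is needed in Theorem 2, since the determinant of an $F$-trivial bundle has $p$-power order. We do not treat hyperelliptic curves or $p=2$.

Stable $F$-trivial bundles have mainly been studied in connection with base change for the fundamental group scheme. Mehta and Subramanian related this to a finiteness property of such bundles, see \cite{ms08}, and Pauly and St\"abler gave smooth curves for which it fails, see \cite{pauly,st}. We are not aware of an earlier density result for $F$-trivial bundles of rank $r\geq 2$. The method of \cite{dm}, Hrushovski's theorem on Frobenius correspondences, produces periodic points of $F^*$. It does not apply to the iterated preimages of a single point.

The key observation in proving Theorem 1 is that the tangent cone of $Z$ at the trivial bundle has many symmetries. This cone consists of $g$-tuples of matrices $(A_1,\dots,A_g)$. The trivial bundle is the Frobenius pullback of $\OO^{r-1}\oplus\chi$ for $\chi$ of order $p$, and passing to this preimage amounts to choosing an eigenline of one of the $A_i$. Deforming $\chi$ then yields the substitutions $A_j\mapsto A_j+f(A_i)$ for all polynomials $f$. These leave room for only one proper cone. It occurs in rank $2$ and forces $C$ to be hyperelliptic. The idea of studying an invariant subvariety at a point with extra symmetry goes back to Chai's work on Hecke orbits \cite{chai}, and substitutions of this kind were studied by Reichstein \cite{rei}.

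Theorem 2 is proved by induction on $r$. We show that along Raynaud's theta divisor a family of stable bundles with split Frobenius pullback branches off the locus of split bundles. The iterated preimages of this family accumulate on the entire split locus. In rank $2$ the preimage of the strictly semistable locus has been studied before by Ducrohet, see \cite{duc}.

The paper is organized as follows. In \S2 we collect properties of the Verschiebung and of Raynaud's theta divisor. In \S3 we prove the key lemma and determine the tangent cone. In \S4 we construct the branch and carry out the induction.

\subsection*{Notation}
From now on $p>2$ and $C$ is ordinary and not hyperelliptic, so $g\geq 3$. We write $F$ for the absolute Frobenius, $K$ for the canonical bundle, $J$ for the Jacobian, and $H:=H^1(C,\OO)=T_0J$. The group $J[p]\cong(\mathbb{Z}/p)^g$ consists of the $k$-points killed by $p$, and $t_\psi$ denotes translation by $\psi$.

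We set $G:=\mathrm{Gl}_r$ and $\mathfrak{g}:=\mathfrak{gl}_r=\mathfrak{l}\oplus\mathfrak{m}$, where $\mathfrak{l}=\mathfrak{gl}_{r-1}\oplus\mathfrak{gl}_1$ and $\mathfrak{m}$ consists of the two off-diagonal blocks. The elementary matrices are denoted by $e_{ij}$. Projective spaces parametrize lines. A \emph{cover} is a finite separable morphism of smooth projective curves.

\section{First observations}

We first set up Frobenius pullback on a fine moduli space. Then we study the divisor in $J$ that governs its ramification at split bundles.

\subsection{Preliminaries on Frobenius pullback}

\begin{lemma}\label{lem-covers}
A stable $F$-trivial bundle $E$ remains stable on every cover $D\to C$.
\end{lemma}

\begin{proof}
We can assume that the cover is Galois. Then $E_{\mid D}$ is polystable, see \cite[Lemma 2.1]{w}. For large $n$, pullback by $F^n$ embeds $\mathrm{End}(E_{\mid D})$ equivariantly into $\mathrm{End}(\OO_D^r)$, on which the Galois group acts trivially. Hence $\mathrm{End}(E_{\mid D})=\mathrm{End}(E)=k$.
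\end{proof}

Fix a point of $C$. Let $X_r$ be the moduli space of semistable bundles of rank $r$ and degree $0$ with a basis of the fibre at this point. It is a smooth irreducible variety of dimension $gr^2$. The stack of semistable bundles is $[X_r/G]$, and $M^{ss,r,0}_C$ is the good quotient of $X_r$. We identify closed subsets of the stack with closed $G$-stable subsets of $X_r$. There is an exact sequence
\begin{equation}\label{eq-tangent}
0\to \mathfrak{g}/H^0(\End E)\to T_EX_r\to H^1(\End E)\to 0 .
\end{equation}
The trivial bundle $o$ is a fixed point of $G$ with $T_oX_r=\mathfrak{g}\otimes H$. The fixed locus of $\Gm=\{\mathrm{diag}(1,\dots,1,*)\}$ is the \emph{split locus}
\[
S_r:=X_{r-1}\times J=\{W\oplus L\}\subset X_r .
\]

We identify $X_r$ with its Frobenius twist as a scheme. Pullback along the relative Frobenius then becomes a morphism $V$ with $V(E)=F^*E$, defined where $F^*E$ is semistable. It is a $G$-equivariant $k$-morphism once the $k$-structure of the source is twisted. We always make this twist in local computations, and so treat $F^*$ as a linear map. For $r=1$ the morphism $V:J\to J$ is an \'etale $J[p]$-torsor that agrees with $[p]$ on points.

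Let $B:=F_*\OO/\OO\subset F_*K$ be the bundle of locally exact forms. It has slope $g-1$ and satisfies $B^\vee\otimes K\cong B$. Every bundle $E$ sits in an exact sequence
\begin{equation}\label{eq-B}
0\to E\to F_*F^*E\to B\otimes E\to 0 .
\end{equation}
Assume that $F^*E$ is semistable of degree $0$. By \eqref{eq-B} and Riemann--Roch, $E$ is ordinary iff $H^0(B\otimes\End E)=0$ iff $F^*$ is surjective on $H^1(\End E)$. This is an open condition. By \eqref{eq-tangent} the morphism $V$ is \'etale at ordinary bundles.

\subsection{Raynaud's theta divisor}

By Raynaud's theorem \cite[Th\'eor\`eme 4.1.1]{ray82} the determinantal locus
\[
\Theta:=\{L\in J\mid H^0(B\otimes L)\neq 0\}
\]
is a divisor. It is symmetric and algebraically equivalent to $p-1$ times the classical theta divisor. By \eqref{eq-B} it contains every non-zero point of $J[p]$, and it does not contain $0$ since $C$ is ordinary. This is the Dirac property, see \cite{ray02} and \cite{tong}.

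Let $\theta$ be a general translate of the classical theta divisor and $\mathcal{M}:=\OO_J(\Theta+\theta)$. This line bundle is algebraically equivalent to $p\theta$. Hence it is very ample, invariant under $J[p]$, and has $p^g$ sections. For $\psi\in J[p]$ let $s_\psi$ be a section with divisor $t_\psi^*(\Theta+\theta)$. It vanishes at all points of $J[p]$ except $-\psi$. Thus the $s_\psi$ form a basis of $H^0(\mathcal{M})$.

\begin{lemma}\label{lem-dirac}
The following hold:
\begin{enumerate}[(i)]
\item No coset of $J[p]$ is contained in $\Theta$.
\item There are non-zero $\chi_1,\dots,\chi_g\in J[p]$ at which $\Theta$ is smooth, and a basis $\omega_1,\dots,\omega_g$ of $H^\vee$, such that $F^*$ maps both $H^1(\chi_i)$ and $H^1(\chi_i^{-1})$ bijectively onto $\ker\omega_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The $s_\psi$ have no common zero.

(ii): As $\mathcal{M}$ is very ample, the differentials at $0$ of the $s_\psi$ with $\psi\neq0$ span $H^\vee$. So $\Theta$ is smooth at $g$ points $\chi_i\in J[p]$ with independent tangent hyperplanes. Let $\chi$ be one of the $\chi_i^{\pm1}$. Smoothness implies $h^0(B\otimes\chi)=1$, so this space is spanned by the image $\beta$ of $1\in H^0(F^*\chi)$. By \eqref{eq-B} the map $F^*:H^1(\chi)\to H$ is injective. Furthermore,
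\[
T_\chi\Theta=\{\eta\in H\mid \eta\cup\beta=0\}=\{\eta\in H\mid F^*\eta\in F^*H^1(\chi)\}.
\]
The claim follows since $F^*$ is bijective on $H$ and $\Theta$ is symmetric.
\end{proof}

We fix such $\chi_i$ and $\omega_i$ for the rest of the paper.

\begin{lemma}\label{lem-abelian}
Let $T\subseteq J$ be closed of dimension $d\geq 1$. Assume that for every $d$-dimensional component $T_0$ of $T$ each component of $V^{-1}(T_0)$ lies in $T$ or in $\Theta$. Then $T=J$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-dirac} (i) every $d$-dimensional component of $T$ is the image of such a component. Hence $[p]$ permutes these components. Let $T_0$ be one of them and let $[p^m]T_0=T_0$. The map $[p^m]:T_0\to T_0$ has degree $p^{2md}$. It is the relative Frobenius of degree $p^{md}$ followed by the restriction of $V^m$. Thus $p^{md}$ points of $J[p^m]$ stabilize $T_0$. As $m$ can be arbitrarily large, $T_0$ is a coset of an abelian subvariety $A$.

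For $\psi\in J[p]\setminus A$ the translate $T_0+\psi$ differs from $T_0$ and has the same image. So it does not lie in $T$, and hence lies in $\Theta$. This means that $s_\psi$ vanishes on $T_0$. Therefore the restriction map $\rho:H^0(J,\mathcal{M})\to H^0(T_0,\mathcal{M})$ has rank at most $p^d$.

Assume $d<g$. Write $\mathcal{M}\cong\OO_J(p\theta')$, where $\theta'$ is again a general translate. For $\psi\in J[p]$ the divisor $t_\psi^*\theta'$ restricts to the divisor of a non-zero section $\sigma_\psi$ of a line bundle $N_\psi$ on $T_0$, and $\sigma_\psi^p$ lies in the image of $\rho$. The kernel of $J\to\mathrm{Pic}^0(T_0)$ is an abelian variety $A'$ of dimension $g-d$. So the $N_\psi$ run through all $p^d$ roots $N$ of $N^p\cong\mathcal{M}_{\mid T_0}$. As $A$ is ordinary, $F_*\OO_{T_0}$ is the sum of the line bundles of order dividing $p$. Hence
\[
H^0(T_0,\mathcal{M})=\bigoplus\nolimits_N\{\sigma^p\mid\sigma\in H^0(T_0,N)\},
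\]
and the image of $\rho$ meets each of the $p^d$ summands non-trivially.

Now choose $0\neq\psi\in A'[p]$. The ample divisor $\theta'$ surjects onto $J/A$, so its dense open subset $\theta'\setminus t_\psi^*\theta'$ meets a general coset of $A$. As $\theta'$ is general, it meets $T_0$. Thus $\sigma_\psi^p$ and $\sigma_0^p$ are independent elements of the same summand. This gives $\mathrm{rk}(\rho)>p^d$, a contradiction.
\end{proof}

Call $L\in J$ an \emph{ordinary root} of $\chi$ if there is $n\geq1$ such that $L^{p^n}\cong\chi$ and none of $L,L^p,\dots,L^{p^{n-1}}$ lies in $\Theta$.

\begin{cor}\label{cor-roots}
The ordinary roots of each $\chi_i$ are dense in $J$.
\end{cor}

\begin{proof}
There are infinitely many by Lemma \ref{lem-dirac} (i). Their closure satisfies the assumption of Lemma \ref{lem-abelian}.
\end{proof}

\section{Proof of Theorem 1}

Throughout this section $r\geq2$ and $Z\subseteq X_r$ is Frobenius invariant. We assume that $Z$ contains a closed irreducible $G$-stable subset $Z_0$ which contains $S_r$ and a stable bundle.

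For $E\in Z$ let $\TC_E\subseteq H^1(\End E)$ be the reduced tangent cone of $Z$ in the miniversal deformation space of $E$. Its preimage in $T_EX_r$ is the tangent cone of $Z\subseteq X_r$. A non-zero vector $a$ lies in $\TC_E$ iff $Z$ contains a formal arc with leading term $t^ma$ for some $m\geq1$. If $E$ is ordinary, then $F^*$ identifies $\TC_E$ with $\TC_{F^*E}$.

We write $A\in\mathfrak{g}\otimes H$ as the tuple of matrices $A_i:=\omega_i(A)$ and set
\[
\CC:=\TC_o\subseteq\mathfrak{g}^g .
\]
It suffices to show $\CC=\mathfrak{g}^g$. We first find symmetries of $\CC$, and then treat the cases $r\geq3$ and $r=2$ separately.

\subsection{Symmetries of the tangent cone}

\begin{lemma}[Key observation]\label{lem-key}
Let $E_i:=\OO^{r-1}\oplus\chi_i$. The map $F^*$ identifies $H^1(\End E_i)$ with $\{A\in\mathfrak{g}^g\mid A_i\in\mathfrak{l}\}$, and the following hold:
\begin{enumerate}[(i)]
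\item $\TC_{E_i}$ is stable under translation by $e_{rr}\otimes H$.
\item Let $A=F^*a$ and assume that the last diagonal entry of $A_i$ is a simple eigenvalue of $A_i$. Then $a\in\TC_{E_i}$ iff $A\in\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identification follows from Lemma \ref{lem-dirac} (ii).

(i): The bundles $\OO^{r-1}\oplus L$ form a smooth subvariety $J\subset Z$. By generic flatness $Z$ is normally flat along $J$ at a general point. At such a point the tangent cone is the product of the tangent space of $J$ with a fibre of the normal cone, see \cite[Chapter II]{hir}. So (i) holds with a general $L$ in place of $\chi_i$. By Corollary \ref{cor-roots} we can take $L$ to be an ordinary root of $\chi_i$, say $L^{p^n}\cong\chi_i$. The bundles $\OO^{r-1}\oplus L^{p^j}$ with $j<n$ are ordinary. Thus $F^{n*}$ carries the statement to $E_i$.

(ii): Let $\Sigma$ be a formal slice to the orbit of $E_i$ in $X_r$. Choose coordinates identifying $\Sigma$ and the completion of $X_r$ at $o$ with their completed tangent spaces. For $u$ in the formal neighbourhood of $1$ in $1+\mathfrak{m}$ and $s\in\Sigma$ put
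\[
\mu(u,s):=u\cdot V(s)=u(F^*s)u^{-1}+O(s^2).
\]
Then $\tilde\mu(\tau,u,b):=\tau^{-1}\mu(u,\tau(a+b))$ is a power series in $\tau$, $u-1$, and $b$, with constant term $A$. Its differential in $(u,b)$ at the origin is
\[
\mathfrak{m}\oplus H^1(\End E_i)\to\mathfrak{g}^g,\qquad(\xi,b)\mapsto[\xi,A]+F^*b .
\]
The assumption on $A_i$ says that $\xi\mapsto[\xi,A_i]$ is an automorphism of $\mathfrak{m}$. Hence this differential is bijective.

Consider an arc $s(t)=t^m(a+b(t))$ with $b(0)=0$. The Jacobian of $\tilde\mu$ is a unit, so $d\mu$ is bijective at the generic point of $(1,s(t))$. There the image of $dV$ and the orbit directions span the tangent space. Thus $F^*$ is surjective on $H^1(\End)$, and the generic point of $s(t)$ is ordinary. So $s(t)$ lies in $Z$ iff $V(s(t))$ does.

If $a\in\TC_{E_i}$, we obtain an arc $V(s(t))$ in $Z$ with leading term $t^mA$. Conversely, let $\gamma$ be an arc in $Z$ with leading term $t^mA$. The implicit function theorem solves $\tilde\mu(t^m,u(t),b(t))=t^{-m}\gamma(t)$ with $u(0)=1$ and $b(0)=0$. Then $V(s(t))=u(t)^{-1}\gamma(t)$ lies in $Z$, and so does $s(t)$.
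\end{proof}

A \emph{move} on $\mathfrak{g}^g$ replaces one entry $A_j$ by $A_j+f(A_i)$, where $f\in k[x]$. We allow $i=j$. Call a matrix \emph{regular} if it has $r$ distinct eigenvalues.

\begin{lemma}\label{lem-moves}
Let $\CC'$ be an irreducible component of $\CC$ containing a tuple with a regular entry. Then $\CC'$ is stable under conjugation and under all moves.
\end{lemma}

\begin{proof}
Components are stable under conjugation as $G$ is connected. Let $A\in\CC$ with $A_i$ regular and let $P$ be a spectral projector of $A_i$. After conjugation $P=e_{rr}$. By Lemma \ref{lem-key} we have $A+P\otimes\eta\in\CC$ for general $\eta\in H$, hence for all $\eta$. Applying this to the $r$ projectors in turn shows that general moves using $A_i$ keep $A$ in $\CC$, and so all of them do.

Now let $A_i$ be regular on a dense subset of $\CC'$. For fixed $j$ the moves using $A_i$ form an irreducible family containing the identity, so they preserve $\CC'$. Since $A_j+cA_i$ is regular for general $c$, every entry is regular on a dense subset of $\CC'$.
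\end{proof}

A tuple is \emph{irreducible} if its entries have no common invariant subspace other than $0$ and $k^r$.

\begin{lemma}\label{lem-component}
Some irreducible component $\CC_0$ of $\CC$ contains $\mathfrak{l}^g$ and an irreducible tuple.
\end{lemma}

\begin{proof}
Put $\delta:=((r-1)^2+1)(g-1)+2$. This is the dimension of the image of $S_r$ in $M^{ss,r,0}_C$. It is also the dimension of the image of the reducible tuples in $\mathfrak{g}^g/\!/G$.

Let $\mathrm{Spec}(R)\subseteq Z_0$ be the preimage of an affine neighbourhood of the trivial bundle in $M^{ss,r,0}_C$, and let $I\subset R$ be the ideal of $o$. The assumptions on $Z_0$ give $\dim R^G>\delta$. Consider the extended Rees algebra $\tilde R:=R[t,It^{-1}]$. The ring $\tilde R^G$ is a finitely generated domain of dimension $\dim R^G+1$. By geometric reductivity $\tilde R^G/t\to(\tilde R/t)^G$ induces a homeomorphism on spectra. As $\tilde R/t=\mathrm{gr}_IR$, the image in $\mathfrak{g}^g/\!/G$ of the tangent cone of $Z_0$ has pure dimension $\dim R^G$.

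This tangent cone contains $T_oS_r=\mathfrak{l}^g$. So it has a component whose image has dimension $>\delta$ and contains the image of $\mathfrak{l}^g$. This component contains an irreducible tuple. It is closed and $G$-stable, so it contains all closed orbits over its image. Hence it contains $\mathfrak{l}^g$. Let $\CC_0$ be a component of $\CC$ containing it.
\end{proof}

By Lemma \ref{lem-moves} the component $\CC_0$ is stable under all moves.

\subsection{Rank at least three}

\begin{lemma}\label{lem-rank3}
If $r\geq3$, then $\CC_0=\mathfrak{g}^g$.
\end{lemma}

\begin{proof}
We consider tuples in which $A_g$ is regular and diagonal. The moves allow us to add any diagonal matrix to any entry. For $i<j$ let $\pi_{ij}$ be the projection onto the plane $ke_{ij}\oplus ke_{ji}$.

Let $l,m<g$ be distinct and $D=\mathrm{diag}(d_1,\dots,d_r)$. By adding $D$ to $A_m$ and removing it afterwards, we can add any multiple of $(A_m+D)^3$ to $A_l$. The coefficient of $d_id_j$ in $(A_m+D)^3$ is $\pi_{ij}(A_m)$. So we can add any multiple of $\pi_{ij}(A_m)$ to $A_l$. We obtain:
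\begin{itemize}
\item[$(*)$] For each pair $i<j$ separately, we can act by $\mathrm{Sl}_{g-1}$ on the tuple $(\pi_{ij}(A_1),\dots,\pi_{ij}(A_{g-1}))$ without leaving $\CC_0$.
\end{itemize}
Let $U_{ij}$ be the span of this tuple. Let $U\subseteq\mathfrak{g}$ be the sum of the $U_{ij}$ and the diagonal matrices.

We claim that $U=\mathfrak{g}$ for some tuple in $\CC_0$. The conjugates of the tuples with $U\supseteq\mathfrak{l}$ form an open subset of $\mathfrak{g}^g$ that meets $\mathfrak{l}^g$. So $\CC_0$ contains an irreducible tuple with $U\supseteq\mathfrak{l}$. Then $U$ has non-zero projection to both blocks of $\mathfrak{m}$. Among the tuples in $\CC_0$ whose $U$ has these two properties choose one with $\dim U$ maximal.

By $(*)$ we can move $A_1$ to a general element of $U$ without changing $U$. Suppose that $\pi_{ij}(A_1^2)\notin U_{ij}$ for some $i<j$. Then $U_{ij}$ is spanned by $\pi_{ij}(A_1)$, and adding a general multiple of $A_1^2$ to $A_2$ increases $\dim U$. This is impossible. Thus $U$ is closed under squaring, hence under $X\circ Y:=XY+YX$. For distinct $i,j<r$ we have
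\[
e_{ji}\circ(\alpha e_{ir}+\beta e_{ri})=\alpha e_{jr},\qquad e_{ij}\circ(\alpha e_{ir}+\beta e_{ri})=\beta e_{rj}.
\]
As $r\geq3$, these formulas give $U=\mathfrak{g}$.

If $g\geq4$, then $\mathrm{Sl}_{g-1}$ acts transitively on the $(g-1)$-tuples spanning a plane. So $\CC_0$ contains a general tuple with $A_g$ diagonal and we are done.

Let $g=3$ and put $\delta_{ij}:=(A_1)_{ij}(A_2)_{ji}-(A_1)_{ji}(A_2)_{ij}$. By $(*)$ there is a non-empty closed subset $\Omega\subseteq\Gm^{\binom r2}$ such that a tuple with all $\delta_{ij}\neq0$ lies in $\CC_0$ iff $(\delta_{ij})\in\Omega$. Fix a smooth point $(\delta_{ij})$ of $\Omega$. Every upper triangular $A_1=(a_{ij})$ with $a_{ij}\neq0$ for $i<j$ occurs in a tuple over this point. The moves $A_1\mapsto A_1+cA_1^2$ give a tangent vector to $\Omega$ with entries
\[
\delta_{ij}\Big(a_{ii}+a_{jj}+\sum_{i<l<j}\frac{a_{il}a_{lj}}{a_{ij}}\Big).
\]
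These are linearly independent functions of $A_1$. Indeed, for $j\geq i+2$ the entry $ij$ is the only one with a pole along $a_{ij}=0$, and the remaining functions $a_{ii}+a_{i+1,i+1}$ are independent. So $\Omega$ has full dimension, and again $\CC_0=\mathfrak{g}^g$.
\end{proof}

\subsection{Rank two}

For $r=2$ the moves generate only the action of $\mathrm{Gl}_g$ and the addition of scalar matrices. They preserve the cone $\CC_{\leq2}$ of tuples whose traceless parts span at most a plane. We rule out this cone by using that $C$ is not hyperelliptic.

\begin{lemma}\label{lem-rank2}
If $r=2$, then $\CC=\mathfrak{g}^g$.
\end{lemma}

\begin{proof}
Assume $\CC\neq\mathfrak{g}^g$. Let $\mathcal{N}$ be the first direct image on $J$ of a normalized Poincar\'e bundle. On $J\setminus\{0\}$ it is a vector bundle $N$ with fibres $H^1(L)$. Near $0$ it is the cokernel of a map $\OO_J\to H\otimes\OO_J$ that vanishes at $0$ and whose linear part is the identity of $H$. Put $N':=[-1]^*N$. Away from $\Theta\cup\{0\}$, Frobenius gives isomorphisms $N\cong V^*N$ and $N'\cong V^*N'$.

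\emph{Step 1: A generic isomorphism $\PP(N)\cong\PP(N')$.}
The group $\mathrm{Gl}_g$ acts transitively on the tuples spanning $\mathfrak{sl}_2$. By Lemma \ref{lem-moves} every tuple in $\CC$ with a regular entry therefore lies in $\CC_{\leq2}$. The traceless parts of an irreducible tuple in $\CC_0$ span a plane that is non-degenerate for the trace form. All such planes are conjugate, so $\CC_0=\CC_{\leq2}$.

For $L\neq\OO$ we have $H^1(\End(\OO\oplus L))=H\oplus H\oplus H^1(L)\oplus H^1(L^{-1})$. Let $Y_L\subseteq\PP(N_L)\times\PP(N'_L)$ be the set of $([x],[y])$ such that $(\eta_1,\eta_2,x,y)\in\TC_{\OO\oplus L}$ for some $\eta_1,\eta_2$. The $Y_L$ form a constructible family, and $F^*$ identifies $Y_L$ with $Y_{L^p}$ for $L\notin\Theta$.

Let $L=\chi_i$. By Lemma \ref{lem-key} (i) we can restrict to $\eta_1,\eta_2$ with $F^*(\eta_1-\eta_2)\notin\ker\omega_i$. By Lemma \ref{lem-key} (ii) we then have $([x],[y])\in Y_{\chi_i}$ iff $F^*x$ and $F^*y$ are proportional. Thus $Y_{\chi_i}$ is the graph of a projective linear isomorphism. The same holds at the ordinary roots of $\chi_i$. By Corollary \ref{cor-roots} and constructibility it holds for general $L$.

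These isomorphisms form a subvariety of $\mathrm{Isom}(\PP(N),\PP(N'))$ that is generically bijective over $J$. So for some $n\geq0$ they define a rational isomorphism
\[
\varphi:\PP(F_J^{n*}N)\dashrightarrow\PP(F_J^{n*}N')\qquad\text{with }V^*\varphi=\varphi,
\]
where $F_J$ is the Frobenius of $J$. Choose $n$ minimal.

\emph{Step 2: We have $n=0$.}
Suppose $n\geq1$. The canonical connections give a rational $1$-form $\varphi^{-1}d\varphi$ with values in $\mathfrak{pgl}(F_J^{n*}N)$. It is non-zero. Otherwise the matrix of $\varphi$ in pulled back bases, scaled to have an entry $1$, would consist of $p$-th powers, contrary to the choice of $n$.

The map $V^*$ is bijective and semilinear on $H^0(\Omega_J)$, so it fixes a basis. Expanding in this basis we obtain a non-zero rational section $\xi$ of $\mathfrak{pgl}(F_J^{n*}N)$ with $V^*\xi=\xi$. It is regular and non-zero at some ordinary root of $\chi_i$, and therefore at $\chi_i$. Transport its value at $\chi_i$ via $F^*$, undoing the Frobenius twist, to an element $0\neq\xi_i\in\mathfrak{pgl}(\ker\omega_i)$.

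Blow up $0\in J$. The pullback of $\mathcal{N}$ modulo torsion is locally free with fibre $H/k\eta$ at the point $[\eta]$ of the exceptional divisor. Use $V$ to identify neighbourhoods of $\chi_i$ and $0$. The map $N\to V^*\mathcal{N}$ then induces $\ker\omega_i\to H/k\eta$ on the fibres at $[\eta]$, which is bijective if $\omega_i(\eta)\neq0$. As $V^*\xi=\xi$, the elements $\xi_1$ and $\xi_2$ induce the same element of $\mathfrak{pgl}(H/k\eta)$ for general $\eta$.

Let $q_\eta:\ker\omega_1\to\ker\omega_2$ be the projection along $\eta$. We have shown that $\xi_1$ is fixed under conjugation by $q_{\eta'}^{-1}q_\eta$ for general $\eta,\eta'$. These maps are dense in the group of automorphisms of $\ker\omega_1$ that fix the hyperplane $\ker\omega_1\cap\ker\omega_2$ pointwise. The diagonal elements of this group force $\xi_1$ to be block diagonal, and the unipotent ones then force it to be scalar. So $\xi_1=0$, a contradiction.

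\emph{Step 3: Conclusion.}
Now $\varphi$ is a rational section of an affine morphism to $J\setminus\{0\}$. The locus where it is undefined is empty or of pure codimension $1$. For $L\notin\Theta\cup\{0\}$ it is defined at $L$ iff it is defined at $L^p$. By Lemma \ref{lem-abelian} it is defined everywhere.

Hence $N'\cong N\otimes P$ for a line bundle $P$, and $P\in\mathrm{Pic}^0(J)$ by comparing determinants. The sheaf $\mathcal{N}$ has depth $g-1\geq2$ at $0$, so $[-1]^*\mathcal{N}\cong\mathcal{N}\otimes P$. Up to shift $\mathcal{N}$ is the Fourier--Mukai transform of $\OO_C$, for $C$ embedded in its Albanese variety. By \cite{mukai} the curve $-C$ is a translate of $C$. Thus there is an automorphism $\iota$ of $C$ such that all divisors $x+\iota(x)$ are linearly equivalent. So $C$ is hyperelliptic, a contradiction.
\end{proof}

We can now conclude.

\begin{theorem}\label{thm-rigid}
Let $r\geq2$ and let $Z\subseteq X_r$ be Frobenius invariant. Assume that $Z$ contains a closed irreducible $G$-stable subset which contains $S_r$ and a stable bundle. Then $Z=X_r$.
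\end{theorem}

\begin{proof}
By Lemmas \ref{lem-rank3} and \ref{lem-rank2} we have $\dim Z\geq\dim\CC=gr^2=\dim X_r$.
\end{proof}

\section{Proof of Theorem 2}

To apply Theorem \ref{thm-rigid} we need stable $F$-trivial bundles that accumulate on $S_r$. Our source for them is the divisor
\[
\DD:=\{W\oplus L\in S_r\mid H^0(B\otimes W^\vee\otimes L)\neq0\}.
\]
Its fibre over the trivial bundle $W$ is $\Theta$. By Serre duality $W\oplus L$ is ordinary iff $W$ is ordinary and $W\oplus L\notin\DD$. We show that a second component of $V^{-1}(S_r)$ meets $S_r$ along $\DD$. The first subsection ensures that $V$ does not contract it.

\subsection{Connections on split bundles}

By Cartier descent \cite[Theorem 5.1]{katz} the fibre of $V$ over a bundle is the affine scheme of connections on this bundle with vanishing $p$-curvature. Let $\Xi\subset J$ be the set of $M$ for which there are $a\in H^0(K)$, $b\in H^0(K\otimes M)$, and $c\in H^0(K\otimes M^{-1})$ with $bc=a^2\neq0$. Note that $\OO\in\Xi$.

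\begin{lemma}\label{lem-finite}
Let $M\notin\Xi$. Then the algebra of $\Gm$-invariant functions on the fibre of $V$ over $\OO\oplus M$ is finite-dimensional.
\end{lemma}

\begin{proof}
We use the standard comparison of $p$-curvature with the Hitchin map. Write a connection as $\nabla_0+\Phi$ with $\nabla_0$ diagonal. Its $p$-curvature is a polynomial in $\Phi$ with leading term $\Phi^p$. The trace and the determinant of the $p$-curvature thus give invariant equations for the fibre whose leading forms cut out $\mathrm{tr}\,\Phi=\det\Phi=0$. As $M\notin\Xi$, such a $\Phi$ is strictly upper or strictly lower triangular. So all homogeneous invariants of positive degree vanish on it. Hence the leading forms generate an ideal of finite codimension in the ring of invariants, and so do the equations.
\end{proof}

\begin{lemma}\label{lem-wobbly}
Let $\Theta_1$ be a component of $\Theta$. Then $L^p\notin\Xi$ for general $L\in\Theta_1$.
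\end{lemma}

\begin{proof}
We first check that $h^0(3x)=1$ for general $x\in C$. If $g\geq4$, then $C$ has at most two pencils of degree $3$, and $3x\sim3x'$ holds for only finitely many $x'$. If $g=3$ and the claim fails, then $K\sim3x+y(x)$ for a morphism $y:C\to C$ inducing $[-3]$ on $J$. By Riemann--Hurwitz $y$ is purely inseparable. So $J$ has no point of order $3$, which is impossible as $J$ is ordinary.

A general tangent hyperplane of the canonical curve therefore has contact of order $2$. As $p>2$, the curve is reflexive, and the monodromy group of its hyperplane sections is the full symmetric group $\mathbf{S}_{2g-2}$, see \cite{bh,rath}. Thus the variety $T$ of ordered reduced canonical divisors $(x_1,\dots,x_{2g-2})$ is smooth and irreducible of dimension $g-1$.

If $bc=a^2\neq0$, then $0\leq\mathrm{div}(b)\leq2\,\mathrm{div}(a)$. So each $M\in\Xi$ has the form $\OO(\sum\epsilon_ix_i)$, where $\sum x_i$ is canonical, $\epsilon_i\in\{0,\pm1\}$, and $\sum\epsilon_i=0$. The non-reduced canonical divisors contribute a set of dimension at most $g-2$. If the lemma fails, then $V(\Theta_1)$ is the closure of the image of $f:T\to J$, $(x_i)\mapsto\OO(\sum\epsilon_ix_i)$, for some $\epsilon\neq0$. We can assume $\epsilon_1=1$ and $\epsilon_2=-1$.

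We claim that the pullback of the torsor $V:J\to J$ to $T$ is connected. If not, there is $0\neq\zeta\in H^1(J,\mathbb{Z}/p)=H^1(C,\mathbb{Z}/p)$ with $\sum\epsilon_ix_i^*\zeta=0$ on $T$. Exchanging $x_1$ and $x_2$ and subtracting gives $2(x_1^*\zeta-x_2^*\zeta)=0$. The class $x_1^*\zeta-x_2^*\zeta$ is non-zero on $C\times C$. It stays non-zero on $T/\mathbf{S}_{2g-4}$, which is open in a projective bundle over $C\times C$. It stays non-zero on $T$ since $\mathbf{S}_{2g-4}$ has no quotient of order $p$. As $p>2$, this proves the claim.

Hence $V^{-1}(V(\Theta_1))$ is irreducible and equals $\Theta_1$. This contradicts Lemma \ref{lem-dirac} (i).
\end{proof}

\subsection{A stable branch}

\begin{lemma}\label{lem-branch}
Let $r\geq2$. There is an irreducible component $Z_1$ of $V^{-1}(S_r)$ such that
\begin{enumerate}[(i)]
\item $Z_1$ dominates $S_r$,
\item the general bundle in $Z_1$ is stable, and
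\item the closure of $Z_1$ contains a component $\DD_0$ of $\DD$ that dominates $X_{r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be general in the component of $\Theta$ through $\chi_1$. Then $\Theta$ is smooth at $L$, so $h^0(B\otimes L^{\pm1})=1$. Moreover, $L^p\notin\Xi$ by Lemma \ref{lem-wobbly}. Let $M\in J$ be general and put $W:=\OO\oplus M^{\oplus(r-2)}$ and $E:=W\oplus L$, framed compatibly with the summands.

\emph{Step 1: Local equations.}
The bundles $E$ and $F^*E$ have the same endomorphisms. By \eqref{eq-tangent} and \eqref{eq-B} the differential of $V$ at $E$ is bijective in $\Gm$-weight $0$, and it has one-dimensional kernel and cokernel in each of the weights $\pm1$.

Choose formal coordinates at $F^*E$ consisting of a tuple $s$ of weight $0$ and of $x_0,\dots,x_m$ and $y_0,\dots,y_m$ of opposite weights $\pm1$. We arrange that $dx_0$ and $dy_0$ vanish on the image of $dV$, and that the $x$-directions are those of the extensions with subbundle $F^*W$ and quotient $F^*L$. The pullbacks of $s$ and of the $x_i,y_i$ with $i\geq1$ are part of a coordinate system at $E$. Complete it by two coordinates $x,y$ of the corresponding weights. On
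\[
\Sigma:=\{x_i=y_i=0\text{ for }i\geq1\}=\mathrm{Spec}\,k[[s,x,y]]
\]
homogeneity gives
\[
x_0=x\,f(s,xy),\qquad y_0=y\,h(s,xy).
\]
The completion of $V^{-1}(S_r)$ at $E$ is $\{xf=yh=0\}\subseteq\Sigma$, and that of $S_r$ is $\{x=y=0\}$. The series $h(s,0)$ vanishes exactly along $\DD$. In particular, it is a non-zero non-unit.

\emph{Step 2: The series $h$ divides $f$.}
The framed extensions of a line bundle by a bundle of rank $r-1$ form a vector bundle over $S_r$. It maps equivariantly to $X_r$, and its completion at $F^*E$ is identified with $\{y_0=\dots=y_m=0\}$, with linear fibre coordinates $x_i$. So over $\Sigma':=\{yh=0\}\subset\Sigma$ the Frobenius pullback of the universal bundle $\mathcal{E}$ is an extension
\[
0\to\mathcal{W}\to F^*\mathcal{E}\to\mathcal{L}\to0,
\]
where $\mathcal{W}$ and $\mathcal{L}$ only depend on $s$. Its class is $e=xf\cdot e_0(s)$, and $e_0(0)$ lies outside the hyperplane $F^*H^1(L^{-1}\otimes W)$.

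Let $c:\mathcal{W}\to\mathcal{L}\otimes K$ be the second fundamental form of the canonical connection. By homogeneity $c=y\cdot c_0(s,xy)$. Up to sign, the Serre pairing $\langle c,e\rangle$ is the Atiyah class of $\mathcal{L}$, i.e., its degree, see \cite{at}. Hence
\[
xyf\cdot\langle c_0,e_0\rangle=0\quad\text{on }\Sigma'.
\]
The $y$-axis $\{s=x=0\}$ lies in the fibre of $V$ over $F^*E$. Its tangent vector, viewed as a deformation of the connection on $F^*E$, is $c_0(0)$. So $c_0(0)\neq0$. As the $p$-curvature stays zero, $c_0(0)$ is locally exact, i.e., it lies in $H^0(B\otimes W^\vee\otimes L)$. This space is the annihilator of $F^*H^1(L^{-1}\otimes W)$ under Serre duality. Thus $\langle c_0,e_0\rangle$ is a unit, and $h$ divides $xf$ in $k[[s,x,y]]$. As $x$ does not divide $h$, the claim follows.

\emph{Step 3: We have $h(0,xy)\neq0$.}
Otherwise, by Step 2, the fibre of $V$ over $F^*E$ has completed local ring $k[[x,y]]$ at $E$. The torus scaling $M^{\oplus(r-2)}$ acts trivially on the tangent space of this fibre, hence on its completion. So the connections in question are sums of a connection on $\OO\oplus L^p$ and one on $F^*M^{\oplus(r-2)}$. The latter is rigid since $M^{\oplus(r-2)}$ is ordinary. Therefore $k[[x,y]]$ is a completed local ring of the fibre over $\OO\oplus L^p$. This contradicts Lemma \ref{lem-finite}.

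\emph{Step 4: The branch.}
Let $h_1$ be a prime factor of $h$ in $k[[s,x,y]]$ and $\Sigma_1:=\{h_1=0\}$. By Step 2 it lies in the completion of a component $Z_1$ of $V^{-1}(S_r)$. By Step 3 we have $h_1(0,x,y)\neq0$. So $\Sigma_1$ is flat over $k[[s]]$, which gives (i).

At the generic point of $\Sigma_1$ we have $F^*\mathcal{E}=\mathcal{W}\oplus\mathcal{L}$ with non-isomorphic stable summands. These are the only non-zero proper subbundles of degree $0$. Since $h(s,0)\neq0$, neither $x$ nor $y$ vanishes at this point. Thus $c=yc_0\neq0$ and $\mathcal{W}$ is not horizontal. By symmetry $\mathcal{L}$ is not horizontal either. So $\mathcal{E}$ is stable there, which gives (ii).

Finally, $h_1(s,0,0)$ is a non-unit dividing $h(s,0)$. Hence the closure of $Z_1$ contains a component $\DD_0$ of $\DD$ through $E$. The fibre of $\DD$ over $W$ has dimension $g-1$, so $\DD_0$ dominates $X_{r-1}$.
\end{proof}

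\subsection{Density}

We are now ready to prove the main theorem.

\begin{theorem}\label{thm-dense}
For every $r\geq1$ the stable $F$-trivial bundles are dense in $X_r$, and hence in $M^{ss,r,0}_C$.
\end{theorem}

\begin{proof}
We use induction on $r$. For $r=1$ this is the density of the $p$-power torsion of an ordinary abelian variety. Let $r\geq2$. Let $Z\subseteq X_r$ be the closure of the $F$-trivial bundles and $Z^s$ the closure of the stable ones among them.

A bundle $E$ is $F$-trivial iff $F^*E$ is, and $E$ is stable if $F^*E$ is. Moreover, $V$ is open on the ordinary locus. Hence $Z$ is Frobenius invariant, and an ordinary $E$ lies in $Z^s$ if $F^*E$ does.

By induction the $F$-trivial bundles are dense in $S_r$. By Lemma \ref{lem-branch} (i) and (ii) the stable $F$-trivial bundles are dense in $Z_1$. Thus $\DD_0\subseteq Z^s$.

We construct prime divisors $\DD_n\subset S_r$ for $n\geq1$ that dominate $X_{r-1}$, lie in $Z^s$, do not lie in $\DD$, and satisfy $\overline{V(\DD_n)}=\DD_{n-1}$. Let $U\subseteq X_{r-1}$ be the ordinary locus. It contains the trivial bundle, and $V:U\times J\to S_r$ is \'etale. The divisor $\DD_{n-1}$ surjects onto $X_{r-1}$. So the fibre of its preimage over the trivial bundle is a non-empty union of cosets of $J[p]$. By Lemma \ref{lem-dirac} (i) some component of the preimage is not contained in $\DD$. Let $\DD_n$ be its closure. It dominates $\DD_{n-1}$, and hence $X_{r-1}$. Its general point is ordinary, so $\DD_n\subseteq Z^s$.

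The $\DD_n$ are pairwise distinct. Indeed, $\DD_m=\DD_n$ with $m<n$ would give $\DD_0=\DD_{n-m}$, whereas $\DD_0\subseteq\DD$. Their union is therefore dense in $S_r$, and $S_r$ lies in an irreducible component of $Z^s$. This component is $G$-stable and contains a stable bundle. By Theorem \ref{thm-rigid} we have $Z=X_r$. As the stable locus is open and dense, we conclude.
\end{proof}

\begin{cor}\label{cor-det}
The stable $F$-trivial bundles with trivial determinant are dense in the moduli space $SU_C(r)$ of semistable bundles of rank $r$ with trivial determinant.
\end{cor}

\begin{proof}
The tensor product $SU_C(r)\times J\to M^{ss,r,0}_C$ is a surjection of irreducible varieties. So the pairs $(E,L)$ with $E\otimes L$ stable and $F$-trivial are dense. For such a pair $L^r$ has $p$-power order. Hence $E\otimes\alpha$ is $F$-trivial for some $r$-torsion point $\alpha$. Thus finitely many translates of the set in question have dense union.
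\end{proof}

Combining Theorem \ref{thm-dense} with Lemma \ref{lem-covers} we obtain:

\begin{cor}
For every $r\geq1$ the bundles that remain stable on all covers of $C$ are dense in $M^{ss,r,0}_C$.
\end{cor}

\end{document}
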